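\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Defn}[equation]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Har}{H^1_L(X)}
\newcommand{\dtt}{\frac{dt}{\sqrt t}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Riesz transform characterizations and rectifiability]{Riesz transform characterizations of Hardy spaces,\\ dimension, and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ generate a symmetric diffusion with two-sided Gaussian bounds on a doubling space $X$. We show that the Fefferman--Stein characterization of $H^1_L(X)$ by the Riesz transform $\nabla L^{-1/2}$ forces geometric rigidity. If it holds and $X$ is Ahlfors $Q$-regular with $Q\leq 2$, then $Q$ is an integer and $X$ is $Q$-rectifiable. It fails on every complete Riemannian manifold with two-sided Gaussian bounds and uniform volume growth $r^Q$, $1<Q<2$. Both statements come from a theorem with no restriction on volume growth: the characterization implies that the part of $X$ with one-dimensional Cheeger charts is covered, up to a null set, by countably many geodesics.
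\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction.}
A function $f\in L^1(\RR^d)$ belongs to the Hardy space $H^1(\RR^d)$ when its heat maximal function is integrable. By the theorem of Fefferman and Stein \cite{FS}, this happens exactly when its Riesz transforms are integrable, and
\begin{equation}\label{classical}
\norm{f}_{H^1(\RR^d)}\simeq \norm{f}_{L^1(\RR^d)}+\sum_{j=1}^d\big\|\partial_{x_j}(-\Delta)^{-1/2}f\big\|_{L^1(\RR^d)}.
\end{equation}

Both sides of \eqref{classical} make sense for a general diffusion operator $L$. Under Gaussian heat kernel bounds much of the classical theory is known to survive. There are atomic decompositions \cite{DP}, and the Riesz transform maps the Hardy space into $L^1$, see \cite{Russ,AMR}. The weak type $(1,1)$ of the Riesz transform has recently been proved on all complete manifolds \cite{CJLL}. Kania-Strojec and Preisner \cite{KP} point out that no comparably general form of \eqref{classical} is known. They obtain it for operators that are locally close to $-\Delta$. Other positive results concern Heisenberg groups \cite{CG}, Bessel operators \cite{BDT}, Dunkl--Schr\"odinger operators \cite{Hejna}, and local Hardy spaces on manifolds of bounded geometry \cite{MV}. On certain nondoubling manifolds the various definitions of $H^1$ give different spaces \cite{MMVV}.

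We show that the Riesz transform characterization, unlike the atomic one, detects the dimension and the fine structure of the space. It never holds in a dimension strictly between $1$ and $2$, and in dimension $2$ it implies rectifiability. These conclusions resemble those of Vihtil\"a \cite{Vih} and Nazarov, Tolsa and Volberg \cite{NTV} on the David--Semmes problem. There the hypothesis is the $L^2$ boundedness of a singular integral. Our Riesz transform is always an isometry on $L^2$, and the geometric information is carried by a lower bound in $L^1$.

\subsection{Assumptions}\label{sec_ass}
Let $(X,d)$ be an unbounded geodesic metric space in which closed balls are compact. Let $m$ be a Radon measure of full support, and put $V(x,r)=m(B(x,r))$. All functions are real-valued. We consider a strongly local regular symmetric Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(X)$ whose intrinsic distance is $d$. Its nonnegative generator is $L$, and $T_t=\exp(-tL)$ has a continuous kernel $T_t(x,y)$. We always assume that, for $x,y\in X$ and $r,t>0$,
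\begin{align}
\label{a0}\tag{$A_0$} &V(x,2r)\leq C\,V(x,r),\\
\label{a1}\tag{$A_1$} &\frac{c}{V(x,\sqrt t)}\,e^{-Cd(x,y)^2/t}\leq T_t(x,y)\leq \frac{C}{V(x,\sqrt t)}\,e^{-cd(x,y)^2/t}.
\end{align}
Given \eqref{a0}, the condition \eqref{a1} is equivalent to the scale-invariant $L^2$ Poincar\'e inequality \cite{Sturm}. The main example is the Laplace--Beltrami operator, or a real symmetric uniformly elliptic operator, on a complete noncompact manifold with these two properties. The Hardy space is
$$\Har=\Big\{f\in L^1(X)\ :\ \norm{f}_{\Har}:=\big\|\sup_{t>0}|T_tf|\big\|_{1}<\infty\Big\}.$$

By Cheeger's theorem, $X$ has a measurable differentiable structure of pointwise dimension $k(x)\in\{1,\dots,N\}$. We write
$$X_1=\{x\in X\ :\ k(x)=1\}.$$
There is a gradient $\nabla u=(\partial_1u,\dots,\partial_Nu)$ with $\mathcal E(u,u)=\int|\nabla u|^2\,dm$ and $\partial_ju(x)=0$ for $j>k(x)$, see Section \ref{sec_grad}. The Riesz transform is
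$$R=(R_1,\dots,R_N)=\nabla L^{-1/2}=\pi^{-1/2}\int_0^\infty\nabla T_t\,\dtt .$$
It maps $L^2(X)$ isometrically into $L^2(X;\RR^N)$ and has weak type $(1,1)$, see \cite{CD,CJLL}.

We say that \emph{the Riesz transform characterizes $\Har$} if there is $C_0$ such that
\begin{equation}\label{R}\tag{$R$}
\norm{f}_{\Har}\leq C_0\big(\norm{f}_1+\norm{Rf}_1\big)
\end{equation}
for all bounded $f$ with bounded support and $\int f\,dm=0$. This is a weak form of the characterization. The space $\{f\in L^1: Rf\in L^1\}$ is complete by the weak type estimate, and it contains all such $f$ by Lemma \ref{lem_tail}. If it is contained in $\Har$, then \eqref{R} follows from the closed graph theorem. So whenever \eqref{R} fails, there is $f\notin\Har$ with $f,R_1f,\dots,R_Nf\in L^1(X)$.

\subsection{Results}
The first theorem needs no hypothesis on the dimension of $X$.

\begin{theorem}\label{thma}
Let $X$ and $L$ be as in Section \ref{sec_ass}. If the Riesz transform characterizes $\Har$, then $m$-almost all of $X_1$ is covered by countably many geodesic segments. If, in addition, $X$ has Hausdorff dimension less than $2$, then the whole measure $m$ is carried by countably many geodesic segments.
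\end{theorem}

The space $X$ is \emph{Ahlfors $Q$-regular} if $V(x,r)\simeq r^Q$ for all $x\in X$ and $r>0$. For an integer $Q$, such a space is \emph{$Q$-rectifiable} if almost all of it is covered by countably many Lipschitz images of subsets of $\RR^Q$. Ahlfors regular spaces satisfying \eqref{a1} exist for every real $Q\geq1$.

\begin{theorem}\label{thmb}
Let $X$ and $L$ be as in Section \ref{sec_ass}, and let $X$ be Ahlfors $Q$-regular with $Q\leq2$. If the Riesz transform characterizes $\Har$, then $Q\in\{1,2\}$ and $X$ is $Q$-rectifiable.
\end{theorem}

Some bound on $Q$ is necessary. The first Heisenberg group is Ahlfors $4$-regular and not $4$-rectifiable, yet it satisfies \eqref{R} by \cite{CG}. We do not know whether \eqref{R} can hold in a non-integer dimension $Q>2$. Our conditions are necessary ones, and we do not claim that they are sufficient.

The proof of Theorem \ref{thma} has three steps. A variational argument shows that \eqref{R} implies a lower bound in $L^2$ for the operator $h\mapsto Rh-he_1$, on functions supported in a suitable set. Next, an unrectifiable part of $X_1$ has nondegenerate loops at arbitrarily small scales, and each loop carries a divergence-free vector field. Finally, near a density point of $X_1$ the scalar operator $R_1$ is almost an isometry, and those vector fields are almost orthogonal to its range. So $R_1$ contains an approximate unilateral shift. The shift has $1$ as an approximate eigenvalue, which contradicts the first step.

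The idea that a system of transforms fails to characterize $H^1$ when it acts on some real functions as multiplication by a fixed vector is due to Janson \cite{Janson}, and is complemented by Uchiyama's theorem \cite{Uch}. Our extreme point argument is in the spirit of \cite{Lind}. The use of the integrals $\oint\phi\,d\psi$ to detect loops goes back to Wenger \cite{Wenger}.

The property \eqref{R} passes to limits of rescaled spaces (Proposition \ref{prop_limit}). Therefore the above theorems also restrict the large-scale geometry of smooth spaces.

{\bf Riemannian manifolds.} A \emph{limit at infinity} of $X$ is a pointed measured Gromov--Hausdorff limit of $(X,d/r_n,m/V(o_n,r_n),o_n)$, where $r_n\to\infty$ and the points $o_n$ are arbitrary.

\begin{theorem}\label{thmc}
Let $L$ be the Laplace--Beltrami operator on a complete noncompact manifold $X$ satisfying \eqref{a0} and \eqref{a1}, or any other operator as in Section \ref{sec_ass}.
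\begin{enumerate}
\item Assume that for some $1<Q_1\leq Q_2<2$,
$$c\,(r/s)^{Q_1}\leq \frac{V(x,r)}{V(x,s)}\leq C\,(r/s)^{Q_2},\qquad x\in X,\ r\geq s\geq1 .$$
Then there is $f\in L^1(X)\setminus\Har$ with $|\nabla L^{-1/2}f|\in L^1(X)$.
\item Assume that $V(x,r)\simeq r^2$ for $x\in X$, $r\geq1$, and that the Riesz transform characterizes $\Har$. Then every limit at infinity of $X$ is $2$-rectifiable. Moreover, for each $\eta>0$ there is $\delta>0$ with the following property. Every ball of radius $r\geq1/\delta$ contains a ball of radius $\rho\geq\delta r$ whose Gromov--Hausdorff distance from a ball of radius $\rho$ in some normed plane is less than $\eta\rho$.
\end{enumerate}
\end{theorem}

{\bf Laakso-type spaces.} The obstruction in Theorem \ref{thma} depends only on the bi-Lipschitz class of $d$ and on the null sets of $m$. It therefore applies to all operators on a given space at once. It occurs in every dimension greater than one.

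\begin{theorem}\label{thmd}
For every $Q>1$ there is an Ahlfors $Q$-regular space $(X,d,m)$, carrying an operator as in Section \ref{sec_ass}, with the following property. The inequality \eqref{R} fails for every such operator whose intrinsic distance and measure are comparable to $d$ and $m$.

For every $Q\in(1,2)$ there is a complete surface of bounded geometry with \eqref{a0}, \eqref{a1}, and $V(x,r)\simeq r^Q$ for $r\geq1$, on which \eqref{R} fails for all real symmetric uniformly elliptic operators in divergence form.
\end{theorem}

{\bf Organization of the paper.} Section \ref{sec2} collects the known results that we use and one kernel estimate. Theorems \ref{thma} and \ref{thmb} are proved in Section \ref{sec3}. Section \ref{sec4} treats limits of rescaled spaces, and Section \ref{sec5} contains the proofs of Theorems \ref{thmc} and \ref{thmd}. The constants $c,C>0$ and those implicit in $\lesssim$ depend only on the space and the operator, unless a subscript shows a further dependence. For a ball $B=B(z,r)$ we put $KB=B(z,Kr)$. The mean of $u$ over a set $E$ is $u_E$.

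\section{Preliminaries}\label{sec2}

\subsection{Gradients and charts}\label{sec_grad}
Put $\Lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. Under our assumptions, compactly supported Lipschitz functions are dense in $\mathcal F$. The energy measure of a Lipschitz function $u$ has a density $\Gamma(u,u)$, and
\begin{equation}\label{slope}
c\,(\Lip u)^2\leq\Gamma(u,u)\leq(\Lip u)^2\qquad\text{a.e.},
\end{equation}
see \cite[Section 2]{KoZ} and \cite{Mur1}. Hence $(X,d,m)$ supports a Poincar\'e inequality in the metric sense, and Cheeger's theorem \cite{Che} applies. Up to a null set, $X$ is a disjoint union of countably many Borel sets $U_i$, equipped with Lipschitz maps $\varphi_i:X\to\RR^{k_i}$, $k_i\leq N$. For every Lipschitz $u$ and a.e.\ $x\in U_i$ there is a unique $du(x)\in\RR^{k_i}$ with
\begin{equation}\label{diff}
u(y)-u(x)=du(x)\cdot(\varphi_i(y)-\varphi_i(x))+o(d(x,y)),\qquad y\to x .
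\end{equation}
We set $k=k_i$ on $U_i$. Since $X$ is geodesic, distance functions have $\Lip=1$, and so $k\geq1$ a.e.

Let $G_i$ be the matrix $(\Gamma(\varphi_i^a,\varphi_i^b))_{a,b}$. By \eqref{slope} and \eqref{diff} it is positive definite a.e.\ on $U_i$, and
$$\nabla u:=G_i^{1/2}\,du\in\RR^{k_i}\subseteq\RR^N$$
satisfies $|\nabla u|^2=\Gamma(u,u)$. The operator $\nabla$ extends to $\mathcal F$ by density. In particular,
\begin{equation}\label{scalar}
Rh=(R_1h)\,e_1\qquad\text{a.e.\ on }X_1,\quad h\in L^2(X).
\end{equation}

We shall use two known facts about the dimension of charts.

\begin{Prop}\label{prop_dim}
\begin{enumerate}
\item {\rm \cite[Cor.\ 3.3]{Mur1}} Almost everywhere, $k$ is at most the Hausdorff dimension of $X$.
\item {\rm \cite{BL,Dav}} If $X$ is Ahlfors $Q$-regular and $k=Q$ a.e., then $X$ is $Q$-rectifiable. At almost every point it has a tangent isometric to a $Q$-dimensional normed space. The same holds for any metric that is bi-Lipschitz equivalent to $d$.
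\end{enumerate}
\end{Prop}

\subsection{Self-improvement}
As $X$ is connected and unbounded, \eqref{a0} gives $\nu>0$ with
\begin{equation}\label{rev}
V(x,r)\geq c\,(r/s)^{\nu}\,V(x,s),\qquad r\geq s>0 .
\end{equation}
Thus $m$ is infinite and has no atoms.

We fix $p>2$, with conjugate exponent $q<2$, so close to $2$ that the next two estimates hold. The first is the theorem of Auscher and Coulhon \cite{AC}; for Dirichlet forms see \cite[Thm.\ 1.9 and Cor.\ 1.10]{CJKS} or \cite{BF}. It states that
\begin{equation}\label{Lp}
\norm{Rh}_p\leq C\norm{h}_p .
\end{equation}
The second follows from \eqref{slope} and the theorem of Keith and Zhong \cite{KeZ}. For Lipschitz $u$ and balls $B$ of radius $r$,
\begin{equation}\label{PI}
\big(|u-u_B|\big)_B\leq C r\,\big((|\nabla u|^q)_B\big)^{1/q}.
\end{equation}
The ball on the right need not be enlarged, because $X$ is geodesic.

\subsection{A variational principle}
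We need the following case of a theorem of Stegall \cite{Steg}.

\begin{Prop}\label{prop_steg}
Let $\mathcal K$ be a nonempty closed bounded convex subset of a Hilbert space, and let $\Psi:\mathcal K\to\RR$ be continuous and bounded. There are vectors $g$ of arbitrarily small norm such that $\Psi+\langle g,\cdot\rangle$ attains its maximum on $\mathcal K$.
\end{Prop}

\subsection{Auxiliary estimates}
The semigroup is conservative, and $t^j\partial_t^jT_t(x,y)$ has Gaussian upper bounds for each $j$. Moreover, for some $\alpha>0$,
\begin{align}
\label{holder}&\int_X|T_t(x,y)-T_t(x,y')|\,dm(x)\leq C\big(d(y,y')/\sqrt t\,\big)^{\alpha},\\
\label{grad2}&\int_X|\nabla_xT_t(x,y)|^2e^{cd(x,y)^2/t}\,dm(x)\leq\frac{C}{t\,V(y,\sqrt t)} .
\end{align}
These are standard consequences of \eqref{a0} and \eqref{a1}, see \cite{Sturm,CD,CJKS}.

\begin{Lem}\label{lem_tail}
Let $h\in L^2(X)$ vanish outside $B=B(z,r)$. Then
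\begin{equation}\label{tail2}
\norm{Rh}_{L^2(X\setminus KB)}\leq CK^{-\nu/2}\norm{h}_2,\qquad K\geq2 .
\end{equation}
If also $\int h\,dm=0$, then
\begin{equation}\label{tail1}
\int_{r^2}^\infty\norm{\nabla T_th}_1\dtt\leq C\norm{h}_1,\qquad \norm{Rh}_{L^1(X\setminus2B)}\leq C\norm{h}_1 .
\end{equation}
\end{Lem}

\begin{proof}
For $y\in B$, the estimates \eqref{grad2}, \eqref{a0} and \eqref{rev} give
$$\int_0^\infty\norm{\nabla T_t(\cdot,y)}_{L^2(X\setminus KB)}\dtt\lesssim\int_0^\infty\frac{e^{-cK^2r^2/t}}{V(y,\sqrt t)^{1/2}}\,\frac{dt}{t}\lesssim m(KB)^{-1/2}.$$
Now \eqref{tail2} follows from Minkowski's inequality, $\norm h_1\leq m(B)^{1/2}\norm h_2$, and \eqref{rev}.

By \eqref{grad2} and the Cauchy--Schwarz inequality,
$$\int_X|\nabla_xT_t(x,y)|\,e^{cd(x,y)^2/t}\,dm(x)\leq Ct^{-1/2}.$$
Hence $\norm{\nabla T_th}_{L^1(X\setminus2B)}\lesssim t^{-1/2}e^{-cr^2/t}\norm h_1$. If $h$ has integral zero, then \eqref{holder} also gives
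$$\norm{\nabla T_th}_1\lesssim t^{-1/2}\norm{T_{t/2}h}_1\lesssim t^{-1/2}(r/\sqrt t)^\alpha\norm h_1 .$$
We integrate the former bound over $t<r^2$ and the latter over $t>r^2$ to get \eqref{tail1}.
\end{proof}

\section{Proofs of Theorems \ref{thma} and \ref{thmb}.}\label{sec3}

\subsection{A lower bound in $L^2$}
The first step is valid whatever the dimension of the charts.

\begin{Prop}\label{prop_L2}
Assume \eqref{R}. There is $\e>0$ with the following property. For every measurable $Z:X\to\RR^N$ with $|Z|\leq1$, each set $S$ of positive measure contains a set $E$ of positive measure such that
\begin{equation}\label{lower}
\norm{Rh-hZ}_{L^2(X)}\geq\e\norm{h}_{L^2(X)}\qquad\text{for all $h\in L^2(X)$ vanishing outside $E$.}
\end{equation}
\end{Prop}

\begin{proof}
Let $A\geq2$ and $\e=1/(2A)$. Suppose that for some $S$ and $Z$ there is no such set $E$. We shall show that $A$ is bounded in terms of $C_0$, independently of $S$ and $Z$. Put $Dh=Rh-hZ$, so that $\norm{Dh}_2\leq2\norm h_2$. Choose a ball $B$ such that $S_0=S\cap B$ has measure at least $m(B)/2$.

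{\bf Step 1.} \emph{For every $E\subseteq S_0$ of positive measure there is a bounded function $w$ that vanishes outside $E$, has integral zero, and satisfies $\norm{Dw}_2<A^{-1}\norm w_2$.}

Let $\delta>0$, and take $E'\subseteq E$ with $0<m(E')\leq\delta^2m(E)$. Since \eqref{lower} fails for $E'$, there is $v$ vanishing outside $E'$ with $\norm v_2=1$ and $\norm{Dv}_2<\e$. By density we may take $v$ bounded. The function $w=v-v_E\one_E$ has integral zero, and $\norm{w-v}_2\leq\delta$. Thus $\norm{Dw}_2<\e+2\delta$ and $\norm w_2\geq1-\delta$. It suffices to take $\delta$ small.

{\bf Step 2.} \emph{There is $F\subseteq S_0$ such that $h=(A+1)\one_F-\one_{S_0}$ has integral zero and $\norm{Dh}_2^2\leq2m(B)$.}

Consider
$$\mathcal K=\Big\{h\in L^2(S_0)\ :\ -1\leq h\leq A,\ \int h\,dm=0\Big\},\qquad\Psi(h)=A^{-2}\norm h_2^2-\norm{Dh}_2^2,$$
where functions on $S_0$ are extended by zero. By Proposition \ref{prop_steg}, there is $g$ with $\norm g_2\leq A^{-1}m(B)^{1/2}$ such that $\Psi+\langle g,\cdot\rangle$ has a maximum point $h\in\mathcal K$. Comparison with $0\in\mathcal K$ gives
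$$\norm{Dh}_2^2\leq A^{-2}\norm h_2^2+\norm g_2\norm h_2\leq2m(B).$$

Suppose that for some $\theta>0$ the set $E=\{x\in S_0:-1+\theta\leq h(x)\leq A-\theta\}$ has positive measure. Take $w$ from Step 1. Then $h\pm\tau w\in\mathcal K$ for small $\tau>0$. As $\Psi$ is a quadratic form,
$$\Psi(h+\tau w)+\Psi(h-\tau w)-2\Psi(h)=2\tau^2\Psi(w)>0 .$$
This contradicts maximality. Hence $h$ takes only the values $-1$ and $A$ a.e.\ on $S_0$.

{\bf Step 3.} We test \eqref{R} on this $h$. We have $\norm h_1\leq2m(B)$. By \eqref{tail1},
\begin{equation}\label{upperL1}
\norm{Rh}_1\leq\norm{hZ}_1+m(2B)^{1/2}\norm{Dh}_2+\norm{Rh}_{L^1(X\setminus2B)}\leq Cm(B),
\end{equation}
where $C$ does not depend on $A$.

The maximal function is estimated from below as in Stein's $L\log L$ theorem \cite{Stein}. Let $0<\lambda<1$. Almost every $x\in F$ is the centre of a ball $B_x$ with
$$m(F\cap B_x)>\lambda\,m(B_x),\qquad m(F\cap5B_x)\leq\lambda\,m(5B_x).$$
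The radii are bounded, since $m(X)=\infty$. Select disjoint balls $B_i$ among the $B_x$ such that the $5B_i$ cover almost all of $F$. Then $m(F)\leq C\lambda\,m(\bigcup_iB_i)$. By the lower bound in \eqref{a1} and $T_t\one_{S_0}\leq1$,
$$\sup_{t>0}T_th\geq c(A+1)\lambda-1\qquad\text{on }\textstyle\bigcup_iB_i .$$
Since $(A+1)m(F)=m(S_0)\geq m(B)/2$, it follows that
$$m\Big\{\sup_{t>0}|T_th|\geq s\Big\}\geq \frac{c\,m(B)}{s},\qquad1\leq s\leq cA .$$
So $\norm h_{\Har}\geq c\,m(B)\log(cA)$. Together with \eqref{R} and \eqref{upperL1} this gives $\log(cA)\leq CC_0$. The proposition therefore holds with $\e=1/(2A)$ for any larger $A$.
\end{proof}

\subsection{Loops}

\begin{Defn}\label{def_loop}
A \emph{loop of size $s$ through $z$} is a closed curve through $z$, of length at most $11s$, with the following property. It contains a geodesic segment of length $2s/3$, with midpoint $w$, such that the rest of the curve does not meet the open ball $B(w,s/3)$.
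\end{Defn}

\begin{Lem}\label{lem_loop}
Let $E_0\subseteq X_1$ have positive measure and meet every geodesic segment in a null set. Then there are loops of arbitrarily small size through points of $E_0$.
\end{Lem}

\begin{proof}
Let $a$ be a density point of $E_0$ and let $r$ be small. Choose $b$ with $d(a,b)=r$ and a geodesic $\gamma$ from $a$ to $b$. Write $d_a=d(a,\cdot)$, $d_b=d(b,\cdot)$, and $u=d_a-d_b$.

We have $u\leq-r/2$ on $B(a,r/4)$ and $u\geq r/2$ on $B(b,r/4)$. Also $|\nabla u|\leq2$. By \eqref{PI}, the set $\{\nabla u\neq0\}$ fills a proportion of $B(a,2r)$ that is bounded below independently of $r$. For small $r$ we can therefore choose
$$z\in\big(E_0\cap B(a,2r)\big)\setminus\gamma$$
at which \eqref{diff} holds for $d_a$ and $d_b$, with different differentials. The chart at $z$ is one-dimensional and $\Lip d_a(z)=\Lip d_b(z)=1$. So the two differentials are distinct real numbers with the same modulus. Their sum is zero, that is,
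\begin{equation}\label{opp}
d_a(y)+d_b(y)=d_a(z)+d_b(z)+o(d(y,z)),\qquad y\to z .
\end{equation}
Let $\sigma_a,\sigma_b$ be unit speed geodesics from $z$ to $a$ and to $b$. By \eqref{opp}, $d_b(\sigma_a(t))=d_b(z)+t+o(t)$, whereas $d_b(\sigma_b(t))=d_b(z)-t$. Hence
\begin{equation}\label{diverge}
d(\sigma_a(t),\sigma_b(t))\geq2t-o(t),\qquad t\to0 .
\end{equation}

Let $z_0$ be a point of $\gamma$ nearest to $z$, put $\delta=d(z,z_0)>0$, and let $\sigma_0$ be a unit speed geodesic from $z$ to $z_0$. Denote by $\tau_a$ the path that follows $\sigma_0$ and then runs along $\gamma$ to $a$. Define $\tau_b$ in the same way. For $y\in\gamma$ we have $\delta+d(z_0,y)\leq2\delta+d(z,y)\leq3d(z,y)$. Thus the part of $\tau_a$ between $z$ and any of its points $y$ has length at most $3d(z,y)$.

Let $t<3\delta/4$, and suppose that $\dist(\sigma_a(t),\tau_a)<t/3$. The nearest point of $\tau_a$ lies within distance $4t/3<\delta$ of $z$, so it equals $\sigma_0(t')$ with $|t-t'|<t/3$. Then $d(\sigma_a(t),\sigma_0(t))<2t/3$. If the same happened for $b$, we would get $d(\sigma_a(t),\sigma_b(t))<4t/3$. For small $t$ this is excluded by \eqref{diverge}. After interchanging $a$ and $b$ if necessary, we have
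$$\dist(\sigma_a(t),\tau_a)\geq t/3$$
for some $t\in(0,l]$, where $l=d(z,a)\leq3r$. Let $s$ be the largest such $t$, and put $w=\sigma_a(s)$. Since $a\in\tau_a$, we have $l\geq4s/3$.

Let $t_1=\min(2s,l)$, and let $y$ be a point of $\tau_a$ nearest to $\sigma_a(t_1)$. Form a closed curve by following $\sigma_a$ from $z$ to $\sigma_a(t_1)$, then a geodesic to $y$, and then $\tau_a$ back to $z$. If $t_1=l$, the middle piece is trivial. Otherwise it starts at distance $s$ from $w$ and, by the maximality of $s$, has length less than $2s/3$. In both cases it avoids $B(w,s/3)$. So do $\tau_a$ and the part of $\sigma_a$ outside $\sigma_a([2s/3,4s/3])$. The total length is at most $2s+2s/3+3\cdot8s/3<11s$. We have found a loop of size $s\leq3r$ through $z$.
\end{proof}

\begin{Lem}\label{lem_field}
Suppose that there is a loop of size $s$ through $z$, and let $B=B(z,8s)$. Then there is $Y:X\to\RR^N$, vanishing outside $B$ and with $Y(x)\in\RR^{k(x)}$, such that
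$$\norm Y_p\leq m(B)^{1/p},\qquad\norm Y_2\geq c\,m(B)^{1/2},\qquad\int_XY\cdot Rh\,dm=0\quad\text{for all }h\in L^2(X).$$
\end{Lem}

\begin{proof}
Parametrize the loop by arc length so that it begins with the distinguished segment. Let $n$ be a large integer and $\rho=s/(3n)$. Take points $x_0,x_1,\dots,x_J=x_0$ along the loop in steps of length $\rho$, the last step being possibly shorter. Then $J\leq34n$, and $x_n=w$ is the midpoint of the segment. Put
$$\phi=\big(s/3-d(w,\cdot)\big)_+,\qquad\psi=d(x_0,\cdot),\qquad B_i=B(x_i,\rho).$$
Note that $B_{i+1}\subseteq2B_i\subseteq B$. For $i\leq2n$ we have $\phi(x_i)=\rho(n-|n-i|)$ and $\psi(x_i)=i\rho$. For the remaining $i$ we have $\phi(x_i)=0$. Therefore
$$\sum_{i=0}^{J-1}\phi(x_i)\big(\psi(x_{i+1})-\psi(x_i)\big)=n^2\rho^2=\frac{s^2}{9}.$$
Since $|\psi_{B_i}-\psi(x_i)|\leq\rho$ and $|\phi(x_{i+1})-\phi(x_i)|\leq\rho$, summation by parts around the loop gives
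\begin{equation}\label{area}
\sum_{i=0}^{J-1}\phi(x_i)\big(\psi_{B_{i+1}}-\psi_{B_i}\big)\geq\frac{s^2}{9}-J\rho^2 .
\end{equation}

Let $u$ be any Lipschitz function, and put $\Theta=\big((|\nabla u-\phi\nabla\psi|^q)_B\big)^{1/q}$. On $2B_i$ the function $v_i=u-\phi(x_i)\psi$ satisfies $|\nabla v_i|\leq|\nabla u-\phi\nabla\psi|+2\rho$. By \eqref{PI} and \eqref{a0},
$$\big|u_{B_{i+1}}-u_{B_i}-\phi(x_i)(\psi_{B_{i+1}}-\psi_{B_i})\big|=\big|(v_i)_{B_{i+1}}-(v_i)_{B_i}\big|\leq C\rho^2+C_n\rho\,\Theta .$$
When we sum over $i$, the terms containing $u$ cancel. With \eqref{area} we obtain
$$s^2/9\leq Cs^2/n+C_ns\,\Theta .$$
Fixing $n$ large, we conclude that $\Theta\geq cs$ for all Lipschitz $u$.

By the Hahn--Banach theorem in $L^q(B;\RR^N)$, there is $Y$ with $(|Y|^p)_B\leq1$ that annihilates the gradients of all Lipschitz functions and satisfies $(Y\cdot\phi\nabla\psi)_B\geq cs$. Projecting $Y(x)$ onto $\RR^{k(x)}$ preserves these properties. As $|\phi\nabla\psi|\leq s$, we get $(|Y|)_B\geq c$, which gives the lower bound for $\norm Y_2$.

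Extend $Y$ by zero. It belongs to $L^2$, so by density it is orthogonal to $\nabla u=RL^{1/2}u$ for every $u\in\mathcal F$. The range of $L^{1/2}$ is dense in $L^2(X)$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thma}}
\begin{proof}
Take a finite measure equivalent to $m$, and a countable union $G$ of geodesic segments for which this measure is as large as possible. The set $S=X_1\setminus G$ meets every geodesic segment in a null set. Assume that $m(S)>0$.

Apply Proposition \ref{prop_L2} with $Z=e_1$ to obtain $\e>0$ and a set $E\subseteq S$ satisfying \eqref{lower}. By the theorems of Lebesgue and Egorov, there is $E_0\subseteq E$ of positive measure with
\begin{equation}\label{density}
\lim_{r\to0}\ \sup_{z\in E_0}\frac{m(B(z,r)\setminus E)}{V(z,r)}=0 .
\end{equation}
Lemma \ref{lem_loop} provides loops of sizes $s_n\to0$ through points $z_n\in E_0$. Let $B_n=B(z_n,8s_n)$, and let $Y_n$ be the vector fields from Lemma \ref{lem_field}. We use the normalized scalar products
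$$\langle g,g'\rangle_{(n)}=m(B_n)^{-1}\int_Xg\cdot g'\,dm$$
and their norms $\norm\cdot_{(n)}$. Then $c\leq\norm{Y_n}_{(n)}\leq1$. We write $g_n\approx g_n'$ if $\norm{g_n-g_n'}_{(n)}\to0$.

Call a sequence $(g_n)$ of scalar or vector functions \emph{localized} if
$$\sup_n\,m(B_n)^{-1/p}\norm{g_n}_p<\infty\qquad\text{and}\qquad\lim_{K\to\infty}\sup_n\norm{\one_{X\setminus KB_n}\,g_n}_{(n)}=0 .$$
The sequence $(Y_n)$ is localized. Localized sequences form a linear space and have bounded norms $\norm{g_n}_{(n)}$. We need two more properties.

{\bf (i)} \emph{If $(g_n)$ is localized, then $g_n\approx\one_Eg_n$.} Indeed, by H\"older's inequality,
$$\norm{\one_{KB_n\setminus E}\,g_n}_{(n)}\leq\Big(\frac{m(KB_n\setminus E)}{m(B_n)}\Big)^{1/2-1/p}\,m(B_n)^{-1/p}\norm{g_n}_p .$$
For fixed $K$ this tends to zero, by \eqref{density} and \eqref{a0}.

{\bf (ii)} \emph{If a scalar sequence $(g_n)$ is localized, then so is $(Rg_n)$.} The $L^p$ bound follows from \eqref{Lp}. Split $g_n$ into its parts inside and outside $KB_n$. Applying \eqref{tail2} to the first part, we get
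$$\norm{\one_{X\setminus K^2B_n}\,Rg_n}_{(n)}\leq CK^{-\nu/2}\norm{g_n}_{(n)}+\norm{\one_{X\setminus KB_n}\,g_n}_{(n)},$$
which tends to zero as $K\to\infty$, uniformly in $n$.

Since $E\subseteq X_1$, these properties and \eqref{scalar} show that
\begin{equation}\label{onedim}
Rg_n\approx(R_1g_n)\,e_1
\end{equation}
for each localized scalar sequence. Define
$$f_n^0=Y_n\cdot e_1,\qquad f_n^{i+1}=R_1f_n^i,\qquad i=0,1,2,\dots$$
For each fixed $i$ the sequence $(f_n^i)$ is localized. Also $Y_n\approx f_n^0e_1$, by (i). As $R$ is an isometry and $Y_n$ is orthogonal to its range, \eqref{onedim} gives
\begin{align*}
\langle f_n^{i+1},f_n^{j+1}\rangle_{(n)}&=\langle Rf_n^i,Rf_n^j\rangle_{(n)}+o(1)=\langle f_n^i,f_n^j\rangle_{(n)}+o(1),\\
\langle f_n^0,f_n^{j+1}\rangle_{(n)}&=\langle Y_n,Rf_n^j\rangle_{(n)}+o(1)=o(1).
\end{align*}
By induction, for fixed $i,j$,
\begin{equation}\label{shift}
\langle f_n^i,f_n^j\rangle_{(n)}=\delta_{ij}\norm{Y_n}_{(n)}^2+o(1),\qquad n\to\infty .
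\end{equation}

Fix an integer $M>2/\e^2$, and put $h_n=\one_E\sum_{i=0}^{M-1}f_n^i$. By (i) and \eqref{onedim},
$$h_n\approx\sum_{i=0}^{M-1}f_n^i,\qquad Rh_n-h_ne_1\approx(f_n^M-f_n^0)\,e_1 .$$
Now \eqref{shift} yields
$$\norm{h_n}_{(n)}^2=M\norm{Y_n}_{(n)}^2+o(1),\qquad\norm{Rh_n-h_ne_1}_{(n)}^2=2\norm{Y_n}_{(n)}^2+o(1).$$
The functions $h_n$ vanish outside $E$, so for large $n$ this contradicts \eqref{lower}. Hence $m(S)=0$.

If the Hausdorff dimension of $X$ is less than $2$, then $m(X\setminus X_1)=0$ by Proposition \ref{prop_dim}(1). This gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thmb}}
\begin{proof}
The Hausdorff dimension of $X$ is $Q$, and $Q\geq1$ because $X$ contains a segment. If $Q=1$, the conclusion is contained in Theorem \ref{thma}.

Let $1<Q\leq2$. Then geodesic segments are null sets, so $m(X_1)=0$ by Theorem \ref{thma}. By Proposition \ref{prop_dim}(1) we have $2\leq k\leq Q$ a.e. Thus $Q=2$ and $k=2$ a.e., and $X$ is $2$-rectifiable by Proposition \ref{prop_dim}(2).
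\end{proof}

\section{Limits of rescaled spaces}\label{sec4}

Let $o_n\in X$ and $r_n>0$. Denote by $X^n$ the space $X$ with the distance $d/r_n$, the measure $m_n=m/V(o_n,r_n)$, and the operator $L_n=r_n^2L$. The constants in \eqref{a0}, \eqref{a1}, \eqref{R} and Lemma \ref{lem_tail} are the same for all $X^n$.

We use the compactness theorem for Dirichlet spaces with uniform doubling and Poincar\'e constants, in the form proved in \cite[Section 1 and Appendix]{CMT}; see also \cite{KS,Chen}. It states that a subsequence of $(X^n,o_n)$ converges in the pointed measured Gromov--Hausdorff sense to a space $(X^\infty,m_\infty,o_\infty)$ that carries a strongly local regular Dirichlet form. The intrinsic distance of this form is bi-Lipschitz equivalent to the limit distance, and the heat kernels converge locally uniformly.

We regard all these spaces as subsets of one metric space $W$ with compact closed balls. Then $m_n\to m_\infty$ against functions in $C_c(W)$, and $T_t^n(x_n,y_n)\to T_t^\infty(x,y)$ whenever $x_n\to x$ and $y_n\to y$. In particular $X^\infty$, with its intrinsic distance, satisfies the assumptions of Section \ref{sec_ass}.

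\begin{Prop}\label{prop_limit}
If \eqref{R} holds on $X$, then it holds on $X^\infty$, possibly with a larger constant.
\end{Prop}

\begin{proof}
A bounded function with bounded support and integral zero is an $L^2$ limit of Lipschitz functions that have integral zero and are supported in a fixed ball. Along such an approximation the right-hand side of \eqref{R} converges, by \eqref{tail1}. The left-hand side is lower semicontinuous, by Fatou's lemma. It is therefore enough to consider a compactly supported Lipschitz function $h$ on $W$ with $\int h\,dm_\infty=0$.

Fix a compactly supported Lipschitz function $\zeta$ with $\int\zeta\,dm_\infty=1$. For large $n$, choose $c_n\to0$ so that $h_n=h-c_n\zeta$ has $m_n$-integral zero. Put $h_\infty=h$. Then $\norm{h_n}_{L^1(m_n)}\to\norm h_{L^1(m_\infty)}$, and $T^n_th_n\to T_t^\infty h$ locally uniformly for each $t$. Considering finitely many values of $t$ at a time, we get
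\begin{equation}\label{lsc}
\norm h_{H^1_{L_\infty}(X^\infty)}\leq\liminf_{n\to\infty}\norm{h_n}_{H^1_{L_n}(X^n)} .
\end{equation}

Choose $r$ such that $h_n$ vanishes outside the intrinsic ball $B^n=B(o_n,r)$ of $X^n$ for all large $n\leq\infty$. Choose $\chi\in C_c(W)$ with $0\leq\chi\leq1$ that equals $1$ on all the balls $2B^n$. For $0<\tau<r^2$ let
$$u_n=\pi^{-1/2}\int_\tau^{r^2}T_t^nh_n\,\dtt .$$
We have $\norm{\nabla T^n_th_n}_2\leq\norm{\nabla h_n}_2\leq C_h$. We use this for $t<\tau$, and the first estimate in \eqref{tail1} for $t>r^2$. Writing $R^n$ for the Riesz transform of $X^n$, we obtain
\begin{equation}\label{trunc}
\int\chi\,|R^nh_n-\nabla u_n|\,dm_n\leq C_{h,\chi}\sqrt\tau+C\norm{h_n}_{L^1(m_n)},\qquad n\leq\infty .
\end{equation}

We claim that $|\nabla u_n|^2m_n\to|\nabla u_\infty|^2m_\infty$ against functions in $C_c(W)$. These measures have uniformly bounded mass, so it suffices to test them on a compactly supported Lipschitz function $g$. Let $g_n=T^n_\sigma g$, where $\sigma>0$. By conservativeness and \eqref{a1}, $|g_n-g|\leq C_g\sqrt\sigma$ on $X^n$. Moreover,
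$$\int g_n|\nabla u_n|^2\,dm_n=\int g_nu_n\,L_nu_n\,dm_n-\frac12\int u_n^2\,L_ng_n\,dm_n .$$
The uniform bounds for $\partial_t^2T_t^n(x,y)$ show that the kernels $\partial_tT_t^n$ converge together with $T^n_t$. So all the functions on the right converge locally uniformly, and they have uniform Gaussian decay. Hence the right-hand side converges as $n\to\infty$ to its value at $n=\infty$. Letting $\sigma\to0$ proves the claim.

For any positive continuous function $\omega$ on $W$, the claim gives
$$\limsup_{n\to\infty}\int\chi|\nabla u_n|\,dm_n\leq\frac12\int\chi\Big(\omega+\frac{|\nabla u_\infty|^2}{\omega}\Big)dm_\infty .$$
Approximate $|\nabla u_\infty|+\theta$ by continuous functions $\omega\geq\theta$, and let $\theta\to0$. This shows that the left-hand side is at most $\int\chi|\nabla u_\infty|\,dm_\infty$. We combine this with \eqref{trunc}, for finite $n$ and for $n=\infty$, and with the second estimate in \eqref{tail1}. After letting $\tau\to0$ we obtain
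$$\limsup_{n\to\infty}\norm{R^nh_n}_{L^1(m_n)}\leq\norm{R^\infty h}_{L^1(m_\infty)}+C\norm h_{L^1(m_\infty)} .$$
The proposition follows from this bound, \eqref{lsc}, and \eqref{R} on $X^n$.
\end{proof}

\section{Examples}\label{sec5}

\subsection{Riemannian manifolds.}
\begin{proof}[Proof of Theorem \ref{thmc}]
{\bf Part (1).} Suppose that \eqref{R} holds, and let $X^\infty$ be a limit at infinity, equipped with a Dirichlet form as in Section \ref{sec4}. On $X^\infty$ the two volume estimates hold for all $r\geq s>0$. The upper one implies that the Hausdorff dimension of $X^\infty$ is at most $Q_2<2$.

A geodesic segment of length $l$ starting at $x$ is covered by $n+1$ balls of radius $l/n$. By the lower estimate, each of them has measure $\lesssim n^{-Q_1}m_\infty(B(x,2l))$. As $Q_1>1$, every segment is a null set. This contradicts Proposition \ref{prop_limit} and Theorem \ref{thma}. So \eqref{R} fails on $X$, and the required function exists by the last paragraph of Section \ref{sec_ass}.

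{\bf Part (2).} Every limit at infinity is Ahlfors $2$-regular. After passing to a subsequence, it carries a Dirichlet form that satisfies \eqref{R}, by Proposition \ref{prop_limit}. By Theorem \ref{thmb} and its proof, it is $2$-rectifiable and has $k=2$ a.e. These properties are bi-Lipschitz invariant, so they hold for the limit distance as well as for the intrinsic one.

Suppose that the last assertion fails for some $\eta$. Then there are balls $B(o_n,r_n)$, $r_n\geq n$, that contain no ball of the required kind with radius at least $r_n/n$. Pass to a limit $X^\infty$. By Proposition \ref{prop_dim}(2), there are $x\in B(o_\infty,1/4)$ and $\rho\in(0,1/4)$ such that $B(x,\rho)$ is within $\eta\rho/2$ of a ball of radius $\rho$ in a normed plane. Choose $x_n\to x$. Since the spaces are geodesic, the rescaled balls $B(x_n,\rho r_n)$ converge to $B(x,\rho)$ in the Gromov--Hausdorff distance. For large $n$ they contradict the choice of $B(o_n,r_n)$.
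\end{proof}

The uniformity in $x$ in part (1) is essential. For the Bessel operator on the half-line with the measure $x^{Q-1}dx$, $1<Q<2$, balls centred at the origin have volume $\simeq r^Q$. Nevertheless the Riesz transform characterization holds there \cite{BDT}. This agrees with Theorem \ref{thma}, since that space is a single geodesic ray.

\subsection{Laakso-type spaces.}
\begin{proof}[Proof of Theorem \ref{thmd}]
Let $Q>1$. Building on \cite{Laakso,Barlow}, Murugan \cite{Mur2} constructs diffusions on unbounded spaces with prescribed volume growth and space-time scaling. The choice of $r^Q$ and $r^2$ gives an Ahlfors $Q$-regular space with two-sided Gaussian bounds. Under such bounds the given distance is bi-Lipschitz equivalent to the intrinsic one. The martingale dimension of this diffusion is one \cite[Section 5.5]{Mur2}, and so $k=1$ a.e.\ by \cite[Thm.\ 3.2]{Mur1}.

Replacing the distance and the measure by comparable ones affects neither $k$ nor the Ahlfors regularity. Since $Q>1$, every curve of finite length is a null set. Theorem \ref{thma} now excludes \eqref{R} for each of the operators in question.

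For the second assertion let $1<Q<2$. By \cite{Barlow}, there is a graph of bounded degree with volume growth $r^Q$ whose random walk has Gaussian bounds. Replacing its edges by tubes, joined smoothly at the vertices, gives a complete surface of bounded geometry that is roughly isometric to the graph. By \cite{CSC}, the surface has the same large-scale volume growth and satisfies \eqref{a0} and the $L^2$ Poincar\'e inequality. These properties persist for every real symmetric uniformly elliptic form, whose intrinsic distance is comparable to the Riemannian one. The proof of Theorem \ref{thmc}(1), with $Q_1=Q_2=Q$, shows that \eqref{R} fails for all of them.
\end{proof}

\end{document}
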